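\documentclass[12pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}

\def\Q{\mathbb{Q}}
\def\N{\mathcal{N}}
\def\W{\mathcal{W}}
\def\V{\mathcal{V}}
\def\U{\mathcal{U}}
\def\UT{\mathrm{UT}}

\title{The laws of nilpotent lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bludov and Glass proved that the variety generated by all nilpotent lattice-ordered groups is smaller than the weakly abelian variety, and asked whether it is finitely based. We show that it is not. It has no recursively enumerable basis, and even its laws in two variables cannot be enumerated. Its members of derived length at most $d$ form a finitely based variety exactly when $d \leq 2$. We also show that there are continuum many varieties between this variety and the weakly abelian one.
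\end{abstract}

\maketitle

\section{Introduction}

A \textit{lattice-ordered group}, or \textit{$\ell$-group}, is a group with a lattice order that is preserved by multiplication on both sides. When the order is total we speak of an \textit{ordered group}. A \textit{law} is an identity in the group and lattice operations, and a \textit{variety} is the class of all $\ell$-groups satisfying some set of laws. Such a set is called a \textit{basis} of the variety.

Let $\N$ denote the variety generated by all $\ell$-groups whose underlying group is nilpotent. Free groups are residually torsion-free nilpotent, so $\N$ satisfies no nontrivial group law. It does satisfy nontrivial laws involving the order. Writing $|x| = x \vee x^{-1}$, every nilpotent $\ell$-group satisfies
\begin{equation}
\label{wa}
y^{-1}|x|y \leq |x|^2,
\end{equation}
see \cite{Ko, Re}. This law defines the variety $\W$ of \textit{weakly abelian} $\ell$-groups, introduced by Martinez \cite{Ma}.

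Kopytov asked whether (\ref{wa}) accounts for all laws of nilpotent $\ell$-groups, that is, whether $\N = \W$ (Problem 5.23 of the Kourovka Notebook, see \cite[Problem 1.13]{BGKM}). Bludov and Glass \cite{BG} answered this in the negative with a centre-by-metabelian example. They also described an infinite set of defining laws for $\N$, and showed that $\N$ contains every weakly abelian $\ell$-group that is abelian-by-nilpotent. This left the possibility that (\ref{wa}) could be completed to a basis by finitely many further laws, and they asked whether $\N$ is finitely based \cite[Problem 1.52]{BGKM}. We know of no earlier answer. We prove:

\begin{theorem}
\label{main1}
The variety $\N$ is not finitely based. More precisely:
\begin{enumerate}
\item If $\V \subset \N$ is a variety containing every nilpotent ordered group of derived length at most $3$, then $\V$ has no recursively enumerable basis.
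\item The set of laws of $\N$ in two variables is not recursively enumerable.
\end{enumerate}
\end{theorem}

Thus no basis of $\N$, including that of \cite{BG}, can be listed by an algorithm, and the free object of rank two in $\N$ has unsolvable word problem. Both constants are best possible. One-generator $\ell$-groups are abelian, and the metabelian members of $\N$ form a finitely based variety (Corollary \ref{soluble}).

The same method shows that the gap between $\N$ and $\W$ is as large as it could be, and that it stays so after any effective attempt to close it.

\begin{theorem}
\label{main2}
Let $\V$ be as in Theorem \ref{main1}(1), and let $\U \supset \V$ be a variety with a recursively enumerable basis. Then there is an infinite sequence of laws of $\N$, none of which follows from the others together with the laws of $\U$. Consequently there are $2^{\aleph_0}$ varieties between $\V$ and $\U$. In particular, there are $2^{\aleph_0}$ varieties between $\N$ and $\W$.
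\end{theorem}

Both theorems come from attaching to each counter machine a law that holds in $\N$ if and only if the machine runs forever. The idea of using an infinite computation to force an element to be trivial goes back to the work of Gurevich on finite semigroups \cite{Gu}. It was carried out for finite groups by Slobodskoi \cite{Sl} and for finite nilpotent groups by Kharlampovich \cite{Kh}. We need a version for torsion-free nilpotent groups, and give a direct proof in which the computation takes place among logarithms of unitriangular matrices. Convex subgroups then turn the resulting implication into a law.

\subsection{Organization}
Section \ref{background} collects the facts that we use about ordered groups and machines. In Section \ref{encoding} we encode machines in torsion-free nilpotent groups, and in Section \ref{two} we reduce the number of generators to two. Theorem \ref{main1} is proved in Section \ref{laws}, and Theorem \ref{main2} in Section \ref{between}.

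\section{Background and notation}
\label{background}

We write $g^h = h^{-1}gh$ and $[g,h] = g^{-1}g^h$, and set $[g,h,k] = [[g,h],k]$. Linear operators act on the right. An inequality $f \leq g$ between terms is regarded as the law $f \vee g = g$.

Let $\UT_n(\Q)$ be the group of upper unitriangular rational $n \times n$ matrices. It is torsion-free nilpotent, and every finitely generated torsion-free nilpotent group embeds in some $\UT_n(\Q)$ \cite{Se}. Every torsion-free nilpotent group can be made into an ordered group. The quotient of an ordered group by a convex normal subgroup is ordered, and hence torsion-free \cite{Gl}. We will also need the following.

\begin{theorem}[\cite{Ko, Ho, Re}]
\label{subdirect}
Every nilpotent $\ell$-group satisfies \textup{(\ref{wa})}, and is a subdirect product of nilpotent ordered groups.
\end{theorem}

The next lemma is a well-known consequence.

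\begin{lemma}
\label{central}
In a nilpotent ordered group $G$, every convex subgroup is normal, and $|[g,h]|^k \leq |g|$ for all $g, h \in G$ and $k \geq 1$.
\end{lemma}
\begin{proof}
The first claim is immediate from (\ref{wa}). For the second we may assume $g \neq 1$. Let $K$ be the smallest convex subgroup containing $g$, and $K'$ the largest one not containing $g$. By H\"older's theorem $K/K'$ is order-isomorphic to a subgroup of $\mathbb{R}$, so conjugation by $h$ acts on it as multiplication by a real number $\theta>0$. Applying (\ref{wa}) with $y = h^j$ gives $\theta^j \leq 2$ for all $j \in \mathbb{Z}$. Therefore $\theta = 1$ and $[g,h] \in K'$, and every element of $K'$ is less than $|g|$.
\end{proof}

By Birkhoff's completeness theorem \cite{BS}, a law holds in a variety if and only if it has a finite formal derivation from a given basis and the axioms of $\ell$-groups. So if a variety has a recursively enumerable basis, then the set of all its laws is recursively enumerable.

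A \textit{machine} $M$ consists of a finite set $Q$ of states, an initial state $q_0 \in Q$, and at most one instruction for each $q \in Q$. An instruction has one of two forms, where $i \in \{1,2\}$:
\begin{enumerate}
\item[(A)] add $1$ to counter $i$ and go to state $q'$;
\item[(B)] if counter $i$ is positive, subtract $1$ from it and go to state $q'$; otherwise go to state $q''$.
\end{enumerate}
A \textit{configuration} is a triple $C = (q,k_1,k_2)$, where $q \in Q$ and the integers $k_1, k_2 \geq 0$ are the values of the counters. If $q$ has an instruction, then $C$ has a unique successor $C'$ and we write $C \rightarrow C'$. The machine \textit{halts} if the run starting at $C_0 = (q_0,0,0)$ reaches a configuration with no successor.

Let $W_0, W_1, \ldots$ be a standard numbering of the recursively enumerable subsets of $\mathbb{N}$. By a theorem of Minsky \cite[Chapter 14]{Mi}, from $e, n \in \mathbb{N}$ one can compute a machine $M_{e,n}$ that halts if and only if $n \in W_e$. (The input is loaded by an initial string of instructions of type (A).) In particular, the set of machines that do not halt is not recursively enumerable.

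\section{Machines and torsion-free nilpotent groups}
\label{encoding}

\begin{construction}
\label{relations}
Given a machine $M$, take a letter $v_q$ for each $q \in Q$, and five further letters forming the set $S = \{x_1, y_1, x_2, y_2, t\}$. Consider the following finite list of relations.
\begin{enumerate}
\item[(R1)] Each of $x_1, y_1$ commutes with each of $x_2, y_2$, and $t$ commutes with all four.
\item[(R2)] For all $q \in Q$ and $h, h' \in S$, the element $g$ commutes with $g^h$ when $g = v_q$ and when $g = [v_q, h']$.
\item[(R3)] If $q$ has an instruction of type (A), then $v_q = [v_{q'}, x_i, t]$.
\item[(R4)] If $q$ has an instruction of type (B), then $[v_q, x_i] = [v_{q'}, t]$ and $[v_q, y_i] = [v_{q''}, y_i, t]$.
\end{enumerate}
Write these relations as $r_1 = \dots = r_p = 1$, and set $c = [v_{q_0}, y_1, y_2]$. A \textit{solution} in a group $G$ is an assignment of elements of $G$ to the letters under which all the relations hold.
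\end{construction}

The letter $x_i$ stands for one unit in counter $i$, the letter $y_i$ marks the bottom of that counter, and $t$ counts the steps of the computation.

\begin{proposition}
\label{not halting}
If $M$ does not halt, then $c=1$ for every solution in a torsion-free nilpotent group.
\end{proposition}
\begin{proof}
There are finitely many letters, so we may assume that the solution lies in $\UT_n(\Q)$. Let $J$ be the algebra of strictly upper triangular matrices, so that $J^n = 0$ and $\log : \UT_n(\Q) \rightarrow J$ is a bijection. For $h \in \UT_n(\Q)$, define a linear operator $D_h$ on $J$ by
\[ \xi D_h = h^{-1} \xi h - \xi. \]
It maps $J^k$ into $J^{k+1}$, and commuting matrices give commuting operators. Moreover, if $g$ commutes with $g^h$ then
\begin{equation}
\label{log}
\log [g,h] = -\log g + \log (g^h) = (\log g) D_h.
\end{equation}

Set $\xi_q = \log v_q$, $X_i = D_{x_i}$, $Y_i = D_{y_i}$ and $T = D_t$. By (R2) and (\ref{log}), we have $\log [v_q, h] = \xi_q D_h$ and $\log [v_q, h', h] = \xi_q D_{h'} D_h$ for all $h, h' \in S$. Thus (R3) becomes
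\begin{equation}
\label{linA}
\xi_q = \xi_{q'} X_i T,
\end{equation}
and (R4) becomes
\begin{equation}
\label{linB}
\xi_q X_i = \xi_{q'} T, \qquad \xi_q Y_i = \xi_{q''} Y_i T.
\end{equation}

For a configuration $C = (q,k_1,k_2)$, put
\[ \xi(C) = \xi_q \, (X_1^{k_1} Y_1)(X_2^{k_2} Y_2). \]
We claim that $C \rightarrow C'$ implies $\xi(C) = \xi(C')T$. By (R1), the two bracketed operators commute with each other and with $T$, so we may write first the one belonging to the counter $i$ named in the instruction for $q$. For an instruction of type (A), the claim now follows from (\ref{linA}). For one of type (B), it follows from the first equation of (\ref{linB}) if $k_i>0$, and from the second if $k_i = 0$.

As $M$ does not halt, there is a run $C_0 \rightarrow C_1 \rightarrow \dots \rightarrow C_n$. Hence
\[ \log c = \xi_{q_0} Y_1 Y_2 = \xi(C_0) = \xi(C_n) T^n = 0, \]
and so $c = 1$.
\end{proof}

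\begin{proposition}
\label{halting}
If $M$ halts, then there are an integer $n$, a subgroup $G \subset \UT_n(\Q)$ of derived length at most $3$, and a solution in $G$ with $[c,t] \neq 1$.
\end{proposition}
\begin{proof}
We first build a finite-dimensional module in which (\ref{linA}) and (\ref{linB}) hold. Let
\[ P = \Q \langle X, Y \rangle /(YX, Y^2), \qquad B = P \otimes P \otimes \Q[T]. \]
The monomials $X^k$ and $X^kY$, for $k \geq 0$, form a basis of $P$. Write $X_i, Y_i \in B$ for the copies of $X,Y$ in the $i$-th factor. Let $E$ be the free right $B$-module on $\{ \xi_q \}_{q \in Q}$. As a vector space, $E$ has a basis consisting of the elements $\xi_q (u_1 \otimes u_2 \otimes T^j)$, where $u_1, u_2$ are basis monomials of $P$. Grade $E$ by total degree. For $C = (q,k_1,k_2)$, put $\xi(C) = \xi_q X_1^{k_1}Y_1X_2^{k_2}Y_2$ as before.

Suppose that the run from $C_0$ ends at the configuration $C_*$ after $L$ steps. Define a linear functional $\phi : E \rightarrow \Q$ by setting $\phi(\xi(C)T^j) = 1$ if $j \leq L+1$ and the run starting at $C$ arrives at $C_*$ after exactly $L+1-j$ steps, and setting $\phi = 0$ on all other basis elements. Then
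\begin{equation}
\label{phi}
\phi(\xi(C_0)T) = 1, \qquad \phi(\xi(C)T^j) = \phi(\xi(C')T^{j+1}) \mbox{ whenever } C \rightarrow C'.
\end{equation}
The second equation is clear for $j \leq L$. For $j > L$ both sides vanish, since $C$ has a successor and so is not $C_*$. Each step changes the counters by at most $1$, so $\phi$ is nonzero on only finitely many basis elements.

Let $V$ be the quotient of $E$ by the submodule
\[ E_0 = \{ \eta \in E \mid \phi(\eta b) = 0 \mbox{ for all } b \in B \}. \]
This submodule contains all homogeneous elements of large degree, so $V$ is finite-dimensional. By (\ref{phi}), the image of $\xi(C_0)T$ in $V$ is nonzero.

To check (\ref{linA}) and (\ref{linB}) in $V$, we multiply both sides by $b = u_1 \otimes u_2 \otimes T^j$ and apply $\phi$. By symmetry we may take $i = 1$. If $u_2$ does not end in $Y$, then all the values in question are zero, so let $u_2 = X^{k_2}Y$. For (\ref{linA}) and the first equation of (\ref{linB}), both values are zero unless $u_1 = X^kY$ for some $k$. In that case they agree by (\ref{phi}), applied to the steps
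\[ (q,k,k_2) \rightarrow (q',k+1,k_2) \quad \mbox{and} \quad (q,k+1,k_2) \rightarrow (q',k,k_2) \]
respectively. For the second equation of (\ref{linB}), note that $Yu_1 = 0$ unless $u_1 = 1$. In that case the values agree by (\ref{phi}), applied to $(q,0,k_2) \rightarrow (q'',0,k_2)$.

Now let $x_i$, $y_i$ and $t$ be the operators $1+X_i$, $1+Y_i$ and $1+T$ on $V$. They are unitriangular with respect to the filtration of $V$ by degree. Let $\Gamma$ be the group they generate, set $G = V \rtimes \Gamma$, and let $v_q \in V$ be the image of $\xi_q$. Viewing $G$ as a group of affine maps of $V$ embeds it in $\UT_n(\Q)$, where $n = \dim V + 1$.

The relations (R1) hold by the definition of $B$, and (R2) holds because $V$ is an abelian normal subgroup. For $v \in V$ and $h \in \Gamma$ we have $[v,h] = v(h-1)$ in module notation. So (R3) and (R4) are the equations that we have just checked, and $[c,t]$ is the image of $\xi(C_0)T$, which is nontrivial.

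Finally, the monomials $X^kY$ span an ideal of $P$ with square zero and commutative quotient. The group of units of any quotient of $P$ is therefore metabelian. The group $\langle x_i, y_i \rangle$ lies in the image of $P$ in $\mathrm{End}(V)$, since $X_i$ and $Y_i$ act nilpotently, so it is metabelian. By (R1), $\Gamma$ is generated by three metabelian subgroups that commute with one another. Thus $\Gamma$ is metabelian, and $G$ has derived length at most $3$.
\end{proof}

\section{Passing to two generators}
\label{two}

For Theorem \ref{main1}(2), we need to embed the groups of Proposition \ref{halting} in two-generator torsion-free nilpotent groups. The words that do so must not depend on the nilpotency class, since that class depends on the running time of the machine. We combine the Magnus expansion with the classical device of non-overlapping words, familiar from the embedding theorems of Mal'cev and Shirshov for algebras.

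In the free group on $a,b$, define
\[ a_0 = a, \qquad a_i = [a_{i-1}, b], \qquad w_i = [a, a_i, a_1] \qquad (i \geq 1). \]

\begin{proposition}
\label{embedding}
For any $g_1, \ldots, g_m \in \UT_n(\Q)$, there are a torsion-free nilpotent group $H$ and elements $\alpha, \beta \in H$ such that, for every group word $r$ in $m$ letters,
\[ r(w_1(\alpha, \beta), \ldots, w_m(\alpha, \beta)) = 1 \quad \mbox{if and only if} \quad r(g_1, \ldots, g_m) = 1. \]
\end{proposition}
\begin{proof}
Set $N = n(m+4)$. Let $A$ be the quotient of the free algebra $\Q \langle \sigma, \tau \rangle$ by the span of the words of length greater than $N$, and let $A_+$ be the ideal of elements with zero constant term. Let $\mu$ be the homomorphism from the free group to $1+A_+$ with $\mu(a) = 1+\sigma$ and $\mu(b) = 1+\tau$.

Order words first by length and then lexicographically, with $\sigma < \tau$. This order is compatible with multiplication. Say that a group element $f$ \textit{begins with} a nonempty word $u$ if $\mu(f) - 1$ is $u$ plus a linear combination of larger words. If $f$ begins with $u$ and $f'$ begins with $u'$, and if $uu' < u'u$, then $[f,f']$ begins with $uu'$. This follows from the identity
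\[ [f,f'] - 1 = f^{-1}f'^{-1} \big( (f-1)(f'-1) - (f'-1)(f-1) \big). \]
Thus $a_i$ begins with $\sigma \tau^i$, the commutator $[a,a_i]$ begins with $\sigma^2 \tau^i$, and $w_i$ begins with
\[ u_i = \sigma^2 \tau^i \sigma \tau. \]
Put $z_i = \mu(w_i) - 1$ for $1 \leq i \leq m$.

The word $u_i$ contains $\sigma^2$ only at its start, ends in $\tau$, and is not a prefix of $u_j$ for $j \neq i$. So in any word $U$, the occurrences of $u_1, \ldots, u_m$ are pairwise disjoint. Let $\widehat{U} \in A$ be the result of replacing each occurrence of each $u_i$ in $U$ by $z_i$. Then $\widehat{U}$ is $U$ plus a combination of larger words. Hence the elements $\widehat{U}$, for $U$ of length at most $N$, form a basis of $A$, and $\widehat{U} = 0$ for longer $U$.

Define a linear map $\pi$ from $A$ to the algebra of rational $n \times n$ matrices by giving its values on this basis:
\[ \pi(\widehat{U}) = \begin{cases} (g_{i_1} - 1) \cdots (g_{i_k} - 1) & \mbox{if } U = u_{i_1} \cdots u_{i_k} \mbox{ with } k \geq 0, \\ 0 & \mbox{otherwise.} \end{cases} \]
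In particular $\pi(1) = 1$. The formula remains true when $U$ has length greater than $N$: if such a word equals $u_{i_1} \cdots u_{i_k}$, then $k > n$ and the product of matrices vanishes.

By disjointness of occurrences, $\widehat{U u_i U'} = \widehat{U} z_i \widehat{U'}$ for all words $U, U'$. For the same reason, $U u_i U'$ is a product of words $u_j$ if and only if both $U$ and $U'$ are. By linearity,
\[ \pi(s z_i s') = \pi(s)(g_i - 1)\pi(s') \qquad \mbox{for all } s, s' \in A. \]
Iterating, we find that every noncommutative polynomial $F$ with zero constant term satisfies
\begin{equation}
\label{pi}
\pi(s \, F(z_1, \ldots, z_m) \, s') = \pi(s) \, F(g_1 - 1, \ldots, g_m - 1) \, \pi(s').
\end{equation}

Consider the two-sided ideal
\[ I = \{ z \in A_+ \mid \pi(szs') = 0 \mbox{ for all } s, s' \in A \}. \]
Since $A_+/I$ is a nilpotent $\Q$-algebra, the group $H = 1 + A_+/I$ is torsion-free nilpotent. Let $\alpha, \beta$ be the images of $1+\sigma$ and $1+\tau$. Given a group word $r$, expand inverses as geometric series truncated after degree $N$. This gives a single polynomial $F$ with zero constant term such that
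\[ \mu(r(w_1, \ldots, w_m)) - 1 = F(z_1, \ldots, z_m) \]
and $r(g_1, \ldots, g_m) - 1 = F(g_1 - 1, \ldots, g_m - 1)$. By (\ref{pi}), the first of these elements lies in $I$ if and only if the second is zero.
\end{proof}

\section{Machines and laws}
\label{laws}

With the notation of Construction \ref{relations}, let $\Lambda(M)$ be the law
\[ |[c,t]| \leq |r_1| \vee \dots \vee |r_p|, \]
whose variables are the letters $v_q$ and the letters in $S$. Number these variables from $1$ to $m$, and let $\Lambda'(M)$ be the law in the two variables $a,b$ obtained by substituting $w_i(a,b)$ for the $i$-th variable. Both laws can be computed from $M$.

\begin{proposition}
\label{dichotomy}
Let $M$ be a machine.
\begin{enumerate}
\item If $M$ does not halt, then $\Lambda(M)$ and $\Lambda'(M)$ hold in $\N$.
\item If $M$ halts, then $\Lambda(M)$ fails in a nilpotent ordered group of derived length at most $3$, and $\Lambda'(M)$ fails in a nilpotent ordered group.
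\end{enumerate}
\end{proposition}
\begin{proof}
Suppose that $M$ does not halt. Since $\Lambda'(M)$ is an instance of $\Lambda(M)$, Theorem \ref{subdirect} shows that it is enough to verify $\Lambda(M)$ in a nilpotent ordered group $G$. Assign arbitrary elements of $G$ to the variables, and set
\[ \rho = \max \{ |r_1|, \ldots, |r_p| \}, \qquad K = \{ g \in G \mid |g| \leq \rho^k \mbox{ for some } k \geq 1 \}. \]
Then $K$ is a convex subgroup, and it is normal by Lemma \ref{central}. The quotient $G/K$ is torsion-free nilpotent. Every $r_j$ lies in $K$, so our assignment gives a solution in $G/K$, and Proposition \ref{not halting} yields $c \in K$. Choose $k \geq 1$ with $|c| \leq \rho^k$. By Lemma \ref{central} again,
\[ |[c,t]|^k \leq |c| \leq \rho^k. \]
As $G$ is totally ordered, it follows that $|[c,t]| \leq \rho$.

Now suppose that $M$ halts. Take the group $G$ and the solution given by Proposition \ref{halting}, and make $G$ into an ordered group. The right side of $\Lambda(M)$ takes the value $1$, while the left side is greater than $1$. Applying Proposition \ref{embedding} to the elements of this solution, and ordering the resulting group $H$, we see in the same way that $\Lambda'(M)$ fails at $(\alpha, \beta)$.
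\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\V$ be as in (1). By Proposition \ref{dichotomy}, $\Lambda(M)$ is a law of $\V$ if and only if $M$ does not halt. A recursively enumerable basis of $\V$ would allow us to enumerate the laws of $\V$, and hence the machines that do not halt, which is impossible. Taking $\V = \N$ shows in particular that $\N$ is not finitely based. Likewise, $\Lambda'(M)$ is a law of $\N$ if and only if $M$ does not halt, which proves (2).
\end{proof}

For $d \geq 1$, let $\mathcal{S}_d$ be the variety of $\ell$-groups whose underlying group has derived length at most $d$. It is defined by a single group law.

\begin{corollary}
\label{soluble}
The variety $\N \cap \mathcal{S}_d$ is finitely based if and only if $d \leq 2$.
\end{corollary}
\begin{proof}
For $d \geq 3$, apply Theorem \ref{main1}(1). For $d \leq 2$, we use the theorem of Bludov and Glass that every abelian-by-nilpotent weakly abelian $\ell$-group lies in $\N$ \cite{BG}. It gives $\N \cap \mathcal{S}_d = \W \cap \mathcal{S}_d$, and this variety is defined by two laws.
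\end{proof}

\section{Intermediate varieties}
\label{between}

To produce independent laws we use self-reference, in the way that Mostowski \cite{Mo} and Kripke \cite{Kr} produced independent sentences of arithmetic. We need Kleene's recursion theorem \cite{Ro}: if the sets $Z_e \subset \mathbb{N}$ are recursively enumerable uniformly in $e$, then $W_e = Z_e$ for some $e$.

\begin{proof}[Proof of Theorem \ref{main2}]
Write $\Lambda_{e,n} = \Lambda(M_{e,n})$, where $M_{e,n}$ is as in Section \ref{background}. By Proposition \ref{dichotomy}, this law holds in $\N$ when $n \notin W_e$, and fails in $\V$ when $n \in W_e$.

Given $e$, search systematically for a number $n$ together with a formal derivation of $\Lambda_{e,n}$ from the basis of $\U$ and the laws $\Lambda_{e,k}$ with $k \neq n$. If the search succeeds, stop at the first success and set $Z_e = \{ n \}$. Otherwise set $Z_e = \emptyset$. These sets are recursively enumerable uniformly in $e$, so we may fix $e$ with $W_e = Z_e$.

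Suppose that $W_e = \{ n \}$. Then $\V$ satisfies $\Lambda_{e,k}$ for all $k \neq n$, because $\V \subset \N$. It also satisfies the laws of $\U$, because $\V \subset \U$. The derivation that was found shows that $\V$ satisfies $\Lambda_{e,n}$, contradicting $n \in W_e$.

Therefore $W_e = Z_e = \emptyset$. So all the laws $\Lambda_{e,n}$ hold in $\N$, and the search never succeeds. By the completeness theorem, no $\Lambda_{e,n}$ follows from the others together with the laws of $\U$.

For $\Omega \subset \mathbb{N}$, let $\U_{\Omega}$ be the subvariety of $\U$ defined by the laws $\Lambda_{e,n}$ with $n \in \Omega$. It contains $\V$, and it satisfies $\Lambda_{e,n}$ if and only if $n \in \Omega$. These $2^{\aleph_0}$ varieties are therefore distinct, and there cannot be more since there are only countably many laws. The last claim of the theorem is the case $\V = \N$ and $\U = \W$.
\end{proof}

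Our arguments rule out bases that can be enumerated. They leave open the existence of a basis that is restricted only in its number of variables.

\begin{question}
Is there an integer $n$ such that an $\ell$-group belongs to $\N$ whenever all of its $n$-generator $\ell$-subgroups do?
\end{question}

\end{document}
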